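# Virial coefficients of the 1D Fermi gas to all orders and the radius of convergence of the virial expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-order behavior of the virial expansion of the one-dimensional spin-1/2 Fermi gas with zero-range interactions. Each virial coefficient is first written exactly, for either sign of the coupling $\lambda$, as a finite sum of Gaussian integrals. For every repulsive coupling, the coefficients alternate in sign, and the radius of convergence $\alpha_0$ is set by a square-root singularity and lies between $1/2$ and $1$. At weak coupling, $\ln\alpha_0$ is a convergent series in $|\lambda|^{1/3}$ that starts at order $|\lambda|^{2/3}$, and we obtain it through order $|\lambda|^{5/3}$. A weak attraction raises $\alpha_0$ above its noninteracting value, contrary to an earlier stochastic estimate. We also find $\alpha_0$, with its first correction, in both strong-coupling limits.

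*Introduction.*— Experiments with ultracold atoms measure the equation of state of fermions over a wide range of temperatures and couplings. In the dilute regime, both measurements and calculations are checked against the virial expansion (VE) [1],

$$\ln\mathcal Z=Q_1\sum_{n\ge1}b_nz^n ,\tag{1}$$

where $z$ is the fugacity, $Q_1$ is the one-particle partition function, and the $b_n$ are taken at infinite volume. The reach of the VE is set by its radius of convergence $\alpha_0$. That quantity depends on the $b_n$ at large $n$, which few-body calculations cannot access.

A natural place to study the question is the one-dimensional (1D) Gaudin-Yang model [2],

$$\hat H=\int dx\,\Big[\tfrac12\sum_{\sigma=\uparrow,\downarrow}\partial_x\hat\psi^\dagger_\sigma\,\partial_x\hat\psi_\sigma-\lambda\,\hat n_\uparrow\hat n_\downarrow\Big].\tag{2}$$

We consider the unpolarized gas and set $\hbar=m=\beta=1$. Then $\lambda>0$ is attractive, with binding energy $\lambda^2/4$, and the pressure is $p=\sqrt{2/\pi}\sum_nb_nz^n$.

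Shill and Drut [3] computed the coefficients of this model up to $b_6$ by stochastic methods. They also estimated $\alpha_0$ and fitted it by $1/(1+C|\lambda|)$, with $C\simeq3.05$ for repulsion and $C\simeq4.15$ for attraction. That fit has a cusp-shaped maximum at $\lambda=0$. Later work reached $b_7$ in a semiclassical approximation [4] and, for attraction, $b_5$ by extrapolation to continuous time [5]. The pressure at real fugacity is described by the thermodynamic Bethe ansatz [6], and Pâţu and Klümper [7] described the repulsive case with only two integral equations. To our knowledge, neither description has been used to locate the singularities that limit the VE.

In this work we locate those singularities for all repulsive couplings and for weak and strong attraction. We also obtain every $b_n$ at every coupling. All results are analytic and refer to the continuum gas. The derivations are in the Supplemental Materials.

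*Formalism: Generating equation.*— Write $\int_{(\sigma)}$ for $\int_{\sigma-i\infty}^{\sigma+i\infty}ds/2\pi i$, and define

$$f(x)=e^{\lambda x}-1,\qquad G_r(x)=\frac{e^{-x^2/2r}}{\sqrt{2\pi r}} .$$

As a power series in $z$, the pressure is $p=2\varphi(0)$, where

$$\varphi(x)=\int_{(\sigma)}e^{-sx}\ln[1+\mathfrak a(s)],\qquad \mathfrak a(s)=ze^{s^2/2+\eta(s)},\qquad \eta(s)=\int_0^\infty e^{-sy}f(y)\varphi(y)\,dy .\tag{3}$$

Order by order, the choice of $\sigma$ is immaterial. For $\lambda<0$, Eq. (3) is the unpolarized case of the equations of Ref. [7], written in coordinate space. We need both signs of $\lambda$, so we derive it independently, without assuming the string hypothesis or completeness of the Bethe states.

Expanding the logarithm gives the recursion

$$\varphi(x)=\sum_{r\ge1}\frac{(-1)^{r-1}z^r}{r}\sum_{k\ge0}\frac{r^k}{k!}\int_{y_i>0}G_r(x+y_1+\dots+y_k)\prod_{i=1}^kf(y_i)\varphi(y_i)\,dy_i .\tag{4}$$

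*Results: Virial coefficients.*— Iterating Eq. (4) produces a sum over trees, as is known to happen for the 1D Bose gas [8]:

$$b_n=\sqrt{2\pi}\,n\sum_{m=1}^n\frac{(-1)^{n-m}}{m!}\sum_{\mathcal T}\ \sum_{r_1+\dots+r_m=n}\ \int_{x_e>0}\prod_ef(x_e)\,dx_e\ \prod_{v}r_v^{d_v-2}\,G_{r_v}\Big(\sum_{e\ni v}x_e\Big).\tag{5}$$

Here $\mathcal T$ runs over trees on $m$ labeled vertices $v$, with edges $e$ and degrees $d_v$, and each $r_v\ge1$.

Let $\Delta b_n$ be the change due to the interaction. At second order, Eq. (5) gives the known result $\Delta b_2=\{e^{\lambda^2/4}[1+\operatorname{erf}(\lambda/2)]-1\}/2\sqrt2$. At third order it reduces to

$$\Delta b_3=-\frac{3}{2\sqrt\pi}\int_0^\infty(e^{\lambda x}-1)\,e^{-3x^2/4}\operatorname{erfc}(x/2)\,dx .\tag{6}$$

At first order in $\lambda$, Eq. (5) gives $\Delta b_3=-\sqrt2\,\Delta b_2$ and $\Delta b_4=(2/\sqrt3+1/2)\Delta b_2$, in agreement with the semiclassical formulas of Ref. [3].

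*Results: Repulsive interactions.*— For $\lambda<0$ we have $-1<f<0$, so every term of Eq. (5) has the sign $(-1)^{n-1}$. Thus $|b_n|$ increases with $|\lambda|$ for every $n\ge2$, as was observed for $n\le6$ in Ref. [3]. It stays between its free and impenetrable values:

$$n^{-3/2}<(-1)^{n-1}b_n<2^{n-1}n^{-3/2}\qquad(n\ge2).\tag{7}$$

This is a quantum counterpart of Groeneveld's sign rule for classical repulsive gases [9]. It follows that $\alpha_0$ is nonincreasing in $|\lambda|$ and that $1/2\le\alpha_0\le1$. The fit of Ref. [3] falls below this range for $|\lambda|\gtrsim0.33$.

For every $\lambda<0$, the only singularity on the circle of convergence is a square-root branch point at $z=-\alpha_0$, as expected of a 1D Yang-Lee edge [10]. Consequently,

$$b_n=(-1)^{n-1}A\,n^{-3/2}\alpha_0^{-n}\,[1+O(1/n)],\qquad A=A(\lambda)>0 .\tag{8}$$

At strong repulsion,

$$\alpha_0=\frac12\Big[1+\frac{\zeta(3/2)}{2\sqrt{2\pi}\,|\lambda|}+O(\lambda^{-2})\Big].\tag{9}$$

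*Results: Weak coupling.*— Set $z=-e^{-t}$. The free gas is singular at $t=0$, where one Matsubara mode becomes massless. Perturbation theory fails near that point, much as it does for the critical temperature of a dilute Bose gas [11]. At leading order, the singular part of the pressure is $2\kappa$, where

$$\kappa^3-2t\kappa-\lambda=0 .\tag{10}$$

The interaction therefore splits the free branch point into three, one for each root $\varepsilon$ of $\varepsilon^3=-\lambda/2$. Their exact positions are given by a single function, analytic at $\varepsilon=0$:

$$t_c(\varepsilon)=\tfrac32\varepsilon^2-2j_0\,\varepsilon^3+j_1\,\varepsilon^5+O(\varepsilon^6),\tag{11}$$

with $j_0=-\zeta(1/2)/\sqrt{2\pi}\simeq0.583$ and $j_1=-\zeta(-1/2)/\sqrt{2\pi}\simeq0.083$.

For repulsion, the real root $\varepsilon$ sets the radius. For attraction, the real root belongs to an unphysical sheet, and the radius is set by the pair $\varepsilon=(\lambda/2)^{1/3}e^{\pm i\pi/3}$. In both cases $\ln\alpha_0=-\operatorname{Re}t_c$ for sufficiently small $|\lambda|$, which gives our main result:

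$$\ln\alpha_0=\begin{cases}-\frac32\,(|\lambda|/2)^{2/3}+j_0|\lambda|-j_1(|\lambda|/2)^{5/3}+O(\lambda^2),&\lambda<0,\\[4pt]+\frac34\,(\lambda/2)^{2/3}-j_0\lambda-\frac12j_1(\lambda/2)^{5/3}+O(\lambda^2),&\lambda>0.\end{cases}\tag{12}$$

Thus $\alpha_0$ has no maximum at $\lambda=0$. It crosses the value $1$ with a vertical tangent, and the VE of the weakly attractive gas converges beyond $z=1$.

On the attractive side, the complex pair makes the coefficients oscillate:

$$b_n=(-1)^{n-1}n^{-3/2}\alpha_0^{-n}\,[2A\cos(n\theta+\theta_0)+O(1/n)],\qquad\theta=\tfrac{3\sqrt3}{4}(\lambda/2)^{2/3}+O(\lambda^{5/3}),\tag{13}$$

where $A>0$ and $\theta_0$ are independent of $n$. In both Eq. (8) and Eq. (13), $A\to1/\sqrt3$ as $\lambda\to0$.

*Results: Strong attraction.*— For every $\lambda\ge0$,

$$|b_n|\le\frac1{2n}\binom{2n}{n}e^{n\lambda^2/8},\qquad\text{so that}\qquad\alpha_0\ge\tfrac14e^{-\lambda^2/8}.\tag{14}$$

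The exponential scale is sharp. As $\lambda\to\infty$, the VE is limited by two square-root branch points close to the imaginary $z$ axis, and

$$\alpha_0=e^{-\lambda^2/8}\Big[1-\frac{\zeta(3/2)}{2\sqrt\pi\,\lambda}+O(\lambda^{-2})\Big].\tag{15}$$

*Summary and Conclusions.*— We have obtained all virial coefficients of the 1D Fermi gas as finite sums of Gaussian integrals and used their generating equation to study the convergence of the VE. The radius rises monotonically from $1/2$ at infinite repulsion to $1$ at the free point. It exceeds $1$ at weak attraction and vanishes as $e^{-\lambda^2/8}$ at strong attraction. The nonanalytic behavior at $\lambda=0$ suggested in Ref. [3] is present, but its exponent is $2/3$ and it is not a maximum.

At intermediate attraction we have only the lower bound (14) on $\alpha_0$. Our derivation uses integrability and does not extend to the 2D gas.

## Supplemental Materials

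### Derivation of the generating equation

*Reduction to diagrams.* In the Feynman-Kac representation [12], $b_n$ is a finite sum of integrals, over Brownian loops, of connected products of Mayer factors $e^{\lambda I}-1$. Here $I$ is the collision local time of two loops of opposite spin. It has Gaussian tails and vanishes unless the loops meet, so $b_n$ is entire in $\lambda$. The coefficients generated by Eq. (4) are also entire. It is therefore enough to compare Taylor coefficients in $(z,\lambda)$.

The Taylor coefficients of $p$ are the usual connected vacuum diagrams. A vertex carries $\lambda\int_0^1d\tau\int dx$ and a fermion loop carries $-1$. A line with $r\ge0$ windings carries $(-z)^rG_{\tau-\tau'+r}(x-x')$, with $\tau-\tau'+r>0$.

*Discrete time.* We replace Brownian motion by one-sided exponential steps, as in the O'Connell-Yor polymer [13], with alternating directions. Let $N=2M$ and $\nu=\sqrt N$, and introduce fermions $\gamma_{j\sigma}$, $j=1,\dots,N$. Let $n_{j\sigma}=\gamma^\dagger_{j\sigma}\gamma_{j\sigma}$ for even $j$ and $n_{j\sigma}=\gamma_{j\sigma}\gamma^\dagger_{j\sigma}$ for odd $j$. Let $|0\rangle$ be the state with all $n_{j\sigma}=0$. Define

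$$K=\nu\sum_{j,\sigma}\big[(-1)^j\gamma^\dagger_{j+1,\sigma}\gamma_{j\sigma}-n_{j\sigma}\big]+\lambda\sum_jn_{j\uparrow}n_{j\downarrow},\qquad\gamma^\dagger_{N+1,\sigma}=-z\gamma^\dagger_{1\sigma},$$

and $p_N=\lim_{L\to\infty}L^{-1}\ln\langle0|e^{LK}|0\rangle$.

Expand about $-\nu\sum n_{j\sigma}$ using Wick's theorem. The contraction of $\gamma_j(x)$ with $\gamma_j^\dagger(x')$, multiplied by $(-1)^j\nu$, is the probability density of an exponential step of mean length $1/\nu$ in the direction $(-1)^j$. Hence $p_N$ has the same diagrams as $p$, with two changes:

- A vertex carries $(\lambda/N)\sum_j\int dx$.
- A line from slice $j'$ to slice $j$ carries $(-z)^r$ times the density of a sum of $h=j-j'+rN+1\ge1$ alternating steps. One-step lines from a vertex to itself are absent, because $n_{j\sigma}$ is normal ordered.

The Fourier transform of this density has modulus $(1+k^2/N)^{-h/2}$. The density is bounded by $\mathrm{const}\,(h/N)^{-1/2}$, and it converges to $G_\tau$ uniformly and in $L^1$ when $h/N\to\tau>0$.

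To control short lines, order the $m$ vertices cyclically by slice, and by $(-1)^jx$ within a slice. Let $N\delta_v-1$ be the number of slices from the preceding vertex to $v$. Every line entering $v$ then has $h/N\ge\delta_v$. Take as root the vertex with the largest $\delta_v$, which is at least $1/m$.

Each vertex has two incoming and two outgoing lines, so the diagram has a spanning tree directed away from the root. Integrate the tree lines and bound the others by their suprema. The spatial integral is then at most $\mathrm{const}\prod_{v\ne\rm root}\delta_v^{-1/2}$, which is integrable over the times. By dominated convergence, each Taylor coefficient of $p_N$ tends to that of $p$.

*The eigenvalue.* Work in the sector with $M$ fermions of each spin. At $z=\lambda=0$, $K$ is triangular, $0$ is a simple eigenvalue, all others are negative, and $\langle0|e^{LK}|0\rangle=1$. For small $(z,\lambda)$, $p_N$ is therefore the unique eigenvalue near $0$, and the limit $L\to\infty$ is uniform.

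Label states by the positions $j_i$ of the up fermions and $k_l$ of the down holes. Set $U_j=\lambda-\nu$ for even $j$ and $U_j=\nu$ for odd $j$. Then

$$\begin{aligned}(K+2M\nu)\Psi={}&\sum_i\big[-(-1)^{j_i}\nu\,\Psi(j_i\to j_i-1)+U_{j_i}\Psi\big]\\&+\sum_l\big[-(-1)^{k_l}\nu\,\Psi(k_l\to k_l+1)+(\lambda-U_{k_l})\Psi\big]-\lambda\sum_{i,l}\delta_{j_ik_l}\Psi ,\end{aligned}$$

with $\Psi(j_i=0)=-z\Psi(j_i=N)$ and $\Psi(k_l=N+1)=-z\Psi(k_l=1)$.

Define polynomials in $s$ by $g_s(N)=h_s(1)=1$ and

$$-(-1)^j\nu\,g_s(j-1)=(s-U_j)g_s(j),\qquad-(-1)^k\nu\,h_s(k+1)=(s-\lambda+U_k)h_s(k).$$

Let $\Psi$ be the antisymmetrization, in the $j_i$ and in the $k_l$, of

$$\prod_ig_{s_i}(j_i)\prod_lh_{s_l}(k_l)\prod_{i,l}\big(s_i+s_l-\lambda\,\mathbb 1[j_i\ge k_l]\big).$$

When the $j_i$ are distinct and the $k_l$ are distinct, this product satisfies the bulk equation with eigenvalue $2\sum_is_i$. Indeed, a particle or hole alone on its site contributes its own $s$. If $j_i=k_l$, the diagonal terms of that pair cancel, and either hop changes its factor from $s_i+s_l-\lambda$ to $s_i+s_l$. The two hopping amplitudes add up to $s_i+s_l-\lambda$, so the pair contributes $s_i+s_l$.

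The boundary conditions hold if every $s_i$ solves

$$(1-s^2/N)^M+z\,\frac{Y_N(s-\lambda)}{Y_N(s)}=0,\qquad Y_N(s)=\prod_l\frac{s+s_l}{s+\nu}.\tag{16}$$

For small $z$ and $s_l$ near $\nu$, the left side has $M$ zeros near $\nu$. Their monic polynomial depends analytically on $z$, $\lambda$ and the coefficients of $\prod_l(s-s_l)$, and equals $(s-\nu)^M$ at $z=0$. The implicit function theorem thus gives a self-consistent polynomial, analytic in $(z,\lambda)$.

At $\lambda=0$ and small $z\ne0$ the $s_i$ are distinct. A component of $\Psi$ is then a nonzero multiple of a product of two Vandermonde determinants, so $\Psi\neq0$. Hence $p_N=2\sum_l(s_l-\nu)$ on an open set, and by analyticity for all small $(z,\lambda)$.

*Continuum limit.* Let $\varphi_N(x)=\sum_l(e^{-\nu x}-e^{-s_lx})/x$. Then $p_N=2\varphi_N(0)$ and $\ln Y_N(s)=\int_0^\infty e^{-sx}\varphi_N\,dx$. Put $\mathfrak a_N=z(1-s^2/N)^{-M}Y_N(s-\lambda)/Y_N(s)$.

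In $\operatorname{Re}s\ge0$, the function $1+\mathfrak a_N$ has a pole of order $M$ at $\nu$. By the argument principle, its only zeros there are the $s_l$. Integrating by parts and closing the contour to the right gives $\varphi_N(x)=\int_{(0)}e^{-sx}\ln(1+\mathfrak a_N)$.

This is Eq. (4) with $G_r$ replaced by $\int_{(0)}e^{-sx}(1-s^2/N)^{-rM}$. That kernel tends to $G_r$. A contour shift bounds it by $\mathrm{const}\,e^{-Rx}$ for any fixed $R$, uniformly at large $N$. Dominated convergence at each order in $z$ proves Eqs. (3) and (4).

### Tree formula and elementary consequences

Iterating Eq. (4) gives rooted trees. The root has weight $(-1)^{r-1}r^{d-1}$ and every other vertex has weight $(-1)^{r-1}r^{d-2}$. Summing over the choice of root gives the factor $\sum_vr_v=n$ in Eq. (5).

For $n=3$, the trees with two and three vertices give

$$\Delta b_3=-\frac3{4\sqrt\pi}\int_0^\infty f(x)e^{-3x^2/4}dx+\frac3{4\pi}\int_0^\infty\!\!\int_0^\infty f(x)f(y)e^{-x^2-xy-y^2}dx\,dy .$$

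Use $f(x)f(y)=f(x+y)-f(x)-f(y)$ and integrate out the remaining variable. The second term becomes $\frac3{4\sqrt\pi}\int_0^\infty f\,e^{-3x^2/4}[\operatorname{erf}(x/2)-\operatorname{erfc}(x/2)]\,dx$, which gives Eq. (6).

For $\lambda\ge0$ we have $f(y)\le e^{\lambda y}$. Both $\sqrt{2\pi}\,G_r(y)$ and $\int_0^\infty e^{\lambda x/2}G_r(x+y)\,dx$ are at most $e^{r\lambda^2/8-\lambda y/2}$. Write $\varphi=\sum_n\varphi_nz^n$ and $\xi=ze^{\lambda^2/8}$. By induction in Eq. (4), $|b_n|$ and $\int_0^\infty e^{\lambda x/2}|\varphi_n|\,dx$ are bounded by the coefficient of $z^n$ in the solution of $\mu=-\ln(1-\xi e^\mu)$. Since $e^\mu$ is the Catalan generating function, $\mu=\sum_n\binom{2n}n\xi^n/2n$. This proves Eq. (14).

We will also need a bilinear form of Eq. (3). Let $\mathcal P$ be the algebra of Laplace transforms of smooth functions on $[0,\infty)$ that decay, with their derivatives, faster than any exponential. It is closed under real shifts of $s$. Functions of the form $F_+(s)+F_-(-s)$ with $F_\pm\in\mathcal P$ also form an algebra, in which this decomposition is unique. That algebra contains $w(s)=e^{s^2/2}$.

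Define series with coefficients in $\mathcal P$ by

$$\ln Y=\int_0^\infty e^{-sx}\varphi(x)\,dx,\qquad\ln(u/Y)=\int_0^\infty e^{-sx}\varphi(-x)\,dx .$$

Equation (3) says that $1+\mathfrak a=Y(-s)u(s)/Y(s)$, that is,

$$Y(-s)\,u(s)=Y(s)+z\,w(s)\,Y(s-\lambda).\tag{17}$$

This determines $Y$ and $u$ order by order, and $p=2\lim_{s\to+\infty}s\ln Y(s)$.

At $\lambda=-\infty$, where $f=-1$, the factor $Y(s-\lambda)$ is replaced by $1$. The solution is then $Y=(1+u)/2$ with $u(s)u(-s)=1+2zw$. This gives the known impenetrable pressure $p=\int_{(0)}\ln(1+2zw)$ [6], so $b_n=(-2)^{n-1}n^{-3/2}$. That completes Eq. (7).

### The singularity at repulsive coupling

We adapt the Drmota-Lalley-Woods argument for positive systems [14]. Let $c=-\lambda\in(0,\infty]$, $v=-f>0$, $z=-\rho$ and $\psi=-\varphi$. Equation (4) becomes $\psi=F(\rho,\psi)$, where all terms of $F$ are positive and decrease with $x\ge0$.

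Let $H=\rho\,\partial_\rho F$, which is the same series without the factor $1/r$. The derivative of $F$ with respect to $\psi$ is the operator

$$(\mathcal K\omega)(x)=\int_0^\infty H(x+y)v(y)\omega(y)\,dy .$$

*Convergence at $\rho=\alpha_0$.* For $0<\rho<\alpha_0$, the function $\omega=\rho\,d\psi/d\rho$ is finite, positive and decreasing, and satisfies $\omega=H+\mathcal K\omega$. Hence $\omega(1)\ge H(2)\,\omega(1)\int_0^1v$. By monotone convergence, $H(2)$ remains finite at $\rho=\alpha_0$.

At that point, $\psi\le H$ is bounded on $x\ge2$. The $r=k=1$ term of $H(2)$ shows that $v\psi$ is integrable on $[0,2]$. Thus $\eta(s)=\int_0^\infty e^{-sy}v\psi\,dy$ is finite, convex and strictly decreasing for $s>0$, and $s^2/2+\eta(s)$ has a minimum at some $\sigma>0$.

Put $q_0=\alpha_0e^{\sigma^2/2+\eta(\sigma)}$. On the line $s=\sigma+ik$ we have $|\mathfrak a|\le q_0e^{-k^2/2}$, with a saddle point at $k=0$. The $r$th term of $H(2)=\sum_r\int_{(\sigma)}e^{-2s}(-\mathfrak a)^r$ is therefore asymptotic to a positive multiple of $r^{-1/2}q_0^r$. Since the sum is finite, $q_0<1$.

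It follows that $\psi$, $H$ and their $x$ derivatives are $O(e^{-\sigma x})$. It also follows that $F$ is analytic, in the supremum norm, near the solution for every $|\rho|\le\alpha_0$.

*The branch point.* The operator $\mathcal K$ is compact. For $\rho>0$ it has a strictly positive kernel and is symmetric with respect to $v\,dy$. By Jentzsch's theorem, its largest eigenvalue is simple and has an eigenfunction $\chi>0$.

Pairing $\omega=H+\mathcal K\omega$ with $v\chi$ shows that this eigenvalue is below $1$ for $\rho<\alpha_0$. At $\alpha_0$ it equals $1$. Otherwise the implicit function theorem would continue $\psi$ through $\alpha_0$, contradicting Pringsheim's theorem.

The pairings of $v\chi$ with $\partial_\rho F$ and with $\partial^2_\psi F(\chi,\chi)$ are both positive. Projecting the equation on $\chi$ therefore gives a nondegenerate fold. Thus $\psi$ is analytic in $\sqrt{1-\rho/\alpha_0}$, with linear term a negative multiple of $\chi$, and $\chi(0)>0$.

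At other points of the circle $|\rho|=\alpha_0$, we have $|H(x)|<H(x)|_{\rho=\alpha_0}$, because every positive power of $\rho$ has a positive coefficient. Pairing with $v\chi$ then excludes the eigenvalue $1$, so these points are regular. Darboux's method [14] gives Eq. (8).

*Strong repulsion.* At $c=\infty$ the fold is at $\rho=1/2$, where $\psi(0)=\zeta(3/2)/2\sqrt{2\pi}$. A finite $c$ lowers $\eta$ by $\int_0^\infty e^{-(s+c)y}\psi\,dy$, which is an $O(1/c)$ analytic perturbation of $F$. The solution branch and its nondegenerate fold persist, and the fold moves by $O(1/c)$.

On solutions, $\psi'$ is uniformly bounded, so the change in $\eta$ is $-\psi(0)/c+O((1+|s|)/c^2)$. The new fold therefore solves the $c=\infty$ equation up to $O(c^{-2})$, with $\rho$ replaced by $\alpha_0e^{-\psi(0)/c}$. Pairing with $\chi$ removes the term linear in the change of $\psi$. This leaves $\alpha_0e^{-\psi(0)/c}=\frac12+O(c^{-2})$, which is Eq. (9).

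### The singularities at weak coupling

*Away from $z=-1$.* Let $\ell(s)=\ln(1-\lambda/s)$ and $\mathcal L=\ln(1+\mathfrak a)$. Integration by parts in Eq. (3) gives, for $\operatorname{Re}s+\sigma>|\lambda|$,

$$\eta(s)=-\int_{(\sigma)}\ell(s+s')\,\mathcal L'(s'),\qquad p=-2\int_{(\sigma)}s\,\mathcal L'(s).\tag{18}$$

For a small $\delta>0$, fixed below, let $\Omega$ be the disk $|z|\le e^{\delta/8}$ with the region $|t|<\delta/2$ removed. It avoids the cut $z\le-1$. We can therefore choose $\sigma>0$ such that $1+zw(s)\ne0$ for $z\in\Omega$ and $0\le\operatorname{Re}s\le\sigma$.

Since $\ell=O(\lambda)$, Eq. (18) is a contraction for small $\lambda$ on a small ball of bounded analytic functions on $\operatorname{Re}s>-\sigma/2$. Its solution is $O(\lambda)$ and analytic in $z\in\Omega$. Its Taylor series is the formal solution of Eq. (3), so the VE continues analytically to $\Omega$.

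*Near $z=-1$.* For $z\in\Omega$ with $|t|<\delta$, Rouché's theorem gives exactly one zero $\kappa$ of $1+\mathfrak a$ with $\sigma<\operatorname{Re}\kappa<1$. It is close to $\sqrt{2t}$. We move the contour past it, as in the continuation method of Ref. [15]:

$$\eta=\ell(s+\kappa)+\tilde\eta,\qquad\tilde\eta(s)=-\int_{(1)}\ell(s+s')\,\mathcal L'(s'),\qquad p=2\kappa-2\int_{(1)}s\,\mathcal L'(s).\tag{19}$$

Now treat $t$, $\kappa$ and $\lambda$ as independent small parameters. The equation for $\tilde\eta$ is a contraction on $\operatorname{Re}s>-1/2$. Its solution is analytic in all three parameters, with

$$\tilde\eta=\lambda J(s,t)+O(\lambda^2),\qquad J(s,t)=\int_{(1)}\frac{s'}{s+s'}\,\frac1{1-e^{t-s'^2/2}} .$$

The remaining condition, $\mathfrak a(\kappa)=-1$, reads $t=\kappa^2/2+\ell(2\kappa)+\tilde\eta(\kappa)$. Solving it for $t$ gives

$$t=T(\kappa)=\frac{\kappa^2}2+\ln\Big(1-\frac\lambda{2\kappa}\Big)+\lambda R(\kappa,\lambda/\kappa),\tag{20}$$

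with $R$ analytic at the origin. Its leading terms give Eq. (10).

By uniqueness of the fixed point, Eqs. (19) and (20) continue the solution on $\Omega$. At fixed $t$ we have $\partial_\kappa p=2+O(\lambda)$, so $p$ is singular exactly where $\kappa(t)$ is.

*Critical points.* Fix a small $r_0$, then $\delta\ll r_0^2$, and let $\lambda\to0$. Consider the annulus $|\lambda|/r_0<|\kappa|<r_0$. On its outer and inner boundaries, $|T|>\delta$ and $T$ has winding numbers $2$ and $-1$. Hence $T$ takes each value $|t|<\delta$ exactly three times. Also $\kappa^2T'=\kappa^3+\frac\lambda2[1+O(r_0)]$, so there are exactly three critical points.

Put $\lambda=-2\varepsilon^3$ and $\kappa=\varepsilon k$. Then $T/\varepsilon^2=k^2/2+1/k+O(\varepsilon)$ is analytic near $(k,\varepsilon)=(1,0)$. It has a nondegenerate critical point there, at which $T''\to3$. The critical value $t_c(\varepsilon)$ is analytic with real coefficients. The three cube roots $\varepsilon$ account for all three critical points.

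*The physical sheet.* For $\lambda<0$, $T$ has a minimum on the positive real axis. As $t$ decreases from $\delta$, the physical root descends to that minimum and becomes singular at the positive critical value. The other two critical values have negative real part and lie farther from $z=0$.

For $\lambda>0$, $T$ increases strictly along the positive real part of the annulus, from below $-\delta$ to above $\delta$. The physical root is therefore regular for all real $|t|<\delta$, including the real critical value. It is thus analytic in the disk $|t|<\delta$, cut leftward from the two complex critical values $t_\pm$.

Suppose it were regular at $t_+$. By reflection it would be regular at $t_-$, and hence single valued in the whole disk. That is impossible, because on $|t|=3\delta/4$ it stays close to $\sqrt{2t}$, which changes sign around the circle. So $t_\pm$ are square-root branch points, and they are the singularities nearest to $z=0$.

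Near each physical branch point, the singular part of $p$ is $\pm[2+O(\lambda)]\sqrt{2(t-t_c)/T''}$. For the free gas, $2\sqrt{2t}$ corresponds to $b_n=(-1)^{n-1}n^{-3/2}$. Darboux's method then gives Eq. (13), with $\theta=|\operatorname{Im}t_\pm|$, and $A\to1/\sqrt3$ on both sides.

*The coefficients.* For small $t>0$, moving the contour to the imaginary axis gives

$$J(0,t)=\frac1{\sqrt{2t}}-\frac{\operatorname{Li}_{1/2}(e^{-t})}{\sqrt{2\pi}}=j_0-j_1t+O(t^2).$$

The coefficient of $s$ in $J(s,0)$ is $-\int_{(1)}[s'(1-e^{-s'^2/2})]^{-1}$. The integrand is odd, so the integral is half its residue at $0$, and the coefficient is $-1/4$. Integration by parts shows that the coefficient of $s^2$ is $-\partial_tJ(0,0)=j_1$. Substituting in Eq. (20),

$$T=\varepsilon^2\Big(\frac{k^2}2+\frac1k\Big)-2j_0\varepsilon^3+\frac{\varepsilon^4}2\Big(k-\frac1{k^2}\Big)-2j_1\varepsilon^5\Big(\frac{k^2}2-\frac1k\Big)+O(\varepsilon^6).$$

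The critical point is at $k=1+O(\varepsilon^2)$, and that displacement changes $T$ only at order $\varepsilon^6$. Setting $k=1$ gives Eq. (11), and hence Eq. (12).

### The singularities at strong attraction

We first separate pairs from unpaired atoms, as the thermodynamic Bethe ansatz does [6], using only identities between power series. Define

$$D(s)=u(s)u(\lambda-s)-z^2w(s)w(\lambda-s).$$

Combining Eq. (17) at $s$ and at $\lambda-s$ gives

$$Y(-s)D(s)=Y(s)u(\lambda-s)+zw(s)Y(\lambda-s).$$

Since $D(s)=D(\lambda-s)$, it factorizes as $D=E(s)E(\lambda-s)$, with the coefficients of $\ln E$ in $\mathcal P$. Set $V=u/E$ and

$$\mathfrak b=\frac{z^2w(s)w(\lambda-s)}{E(s)E(\lambda-s)},\qquad\mathfrak c=\frac{zw(s)Y(\lambda-s)}{Y(s)u(\lambda-s)} .$$

The two identities for $D$ become

$$1+\mathfrak b=V(s)V(\lambda-s),\qquad1+\mathfrak c=\frac{E(s)}{Y(s)}\cdot\frac{Y(-s)}{V(\lambda-s)} .$$

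Introduce the Cauchy transforms

$$\mathcal B(s)=\int_{(\lambda/2)}\frac{\ln[1+\mathfrak b(s')]}{s-s'},\qquad\mathcal C(s)=\int_{(1)}\frac{\ln[1+\mathfrak c(s')]}{s-s'} .$$

Uniqueness of the factorizations gives

$$\ln V=\mathcal B(s),\qquad\ln Y=\mathcal B(s+\lambda)-\mathcal C(-s),\qquad\ln E=\ln Y+\mathcal C(s),\tag{21}$$

for $\operatorname{Re}s>\lambda/2$, $\operatorname{Re}s>-1$ and $\operatorname{Re}s>1$, respectively. In particular,

$$p=2\int_{(\lambda/2)}\ln(1+\mathfrak b)+2\int_{(1)}\ln(1+\mathfrak c).$$

Write $\mathfrak b(\lambda/2+q)=\xi^2e^{q^2+\eta_b(q)}$ and $\mathfrak c=zw\,e^{\eta_c}$, with $\xi=ze^{\lambda^2/8}$. Equation (21) is a closed system for $\eta_b$, which is even, bounded and analytic on $|\operatorname{Re}q|<2$, and for $\eta_c$, which is bounded on $\operatorname{Re}s=1$.

In this system, $\mathcal B$ is evaluated at a distance of at least $\lambda/2-1$ from its contour, and $\mathcal C$ at a distance of at least $2$. For bounded $\xi$, $\mathfrak c=O(e^{-\lambda^2/8})$. For $\xi^2\in\Omega$ and large $\lambda$, the system is therefore a contraction with constant $O(1/\lambda)$, and $p$ is analytic there.

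Near $\xi=\pm i$, put $\xi^2=-e^{-t}$ and parametrize the solution by $\kappa$, with $t=\kappa^2+\eta_b(\kappa)$. Then $1+\mathfrak b$ vanishes at $q=\pm\kappa$. On the imaginary $q$ axis,

$$\ln(1+\mathfrak b)=\ln\frac{\kappa^2-q^2}{1-q^2}+S(q),$$

where $S$ is even, is $O((1+|q|)^{-2})$, and is analytic in small $(\kappa,\eta_b)$.

For $\operatorname{Re}\kappa>0$, the first term contributes $\ln[(q+\kappa)/(q+1)]$ to $\mathcal B(\lambda/2+q)$ and $2(\kappa-1)$ to $p$. Both expressions are analytic through $\kappa=0$. The contraction therefore extends to a fixed disk in $\kappa$, and it agrees with the previous solution where the two overlap. Uniformly on that disk,

$$t=\kappa^2-\frac p\lambda+O(\lambda^{-2}),\qquad p=-\frac{\zeta(3/2)}{\sqrt\pi}+2\kappa+O(\kappa^2)+O(1/\lambda).$$

Thus $\kappa\mapsto t$ is a double cover of $|t|<\delta$ with a single critical point, at $\kappa=O(1/\lambda)$, where $dp/d\kappa\ne0$. The critical value is $t_c=\zeta(3/2)/(\sqrt\pi\lambda)+O(\lambda^{-2})$. The nearest singularities are square-root branch points at $z=\pm i\,e^{-\lambda^2/8-t_c/2}$, which proves Eq. (15).
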